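# Exact criterion for fragmentation in the dilute bosonic flux ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in a long flux ladder whose lower Bloch band has two degenerate minima, and determine when the ground state divides the particles equally between them. Both bands are kept and the interaction $U$ is treated non-perturbatively. For $U\propto 1/L$ we prove that the equal division is exact below a threshold that depends neither on $N$ nor on $UL$, and we bound the depletion. For any fixed $U$, including hard-core bosons, we prove that the lowest levels of the open ladder form an XXZ chain with a Dzyaloshinskii–Moriya term and explicit couplings. This gives the exact boundary between balanced and biased ground states in the limit of vanishing density. We also find the overlap coefficients of the open ladder, a problem left open by Kolovsky.

## I. Introduction

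The two-leg ladder in an artificial magnetic field has been realized with cold atoms [1]. For weak rung hopping its lower band has two minima, or valleys, at quasimomenta $\pm q$. The interaction then decides how the particles are shared between them. Kolovsky [2] argued, from first-order perturbation theory in the lower band and from exact diagonalization, that the ground state is a fragmented condensate with $N/2$ particles in each valley. He estimated its Bogoliubov depletion and asked how it decomposes into standing waves in an open ladder.

The competing state is the biased ladder, in which one valley holds all the particles. Wei and Mueller [3] found it in mean-field theory. Uchino and Tokuno [4] described the weak-coupling transition by a two-component gas and noted an analogy with the XXZ ferromagnet. Greschner et al. [5] estimated the boundary at low density by matching to a two-component gas with $\delta$-interactions, following Ref. [6]. Victorin et al. [7] followed the fragmented state to large $U$ numerically and with a fermionic ansatz suited to weak rung hopping. To our knowledge, neither a proof of the equal division nor an exact criterion at finite $U$ has been given.

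We provide both, for $L\to\infty$ at fixed $N$. Section II shows that, for $U\propto1/L$, the mean-field threshold of Refs. [3,4] is exact for every even $N$, however strong the depletion. Section III contains the main result. At fixed $U$ the many-particle ground state is balanced or biased according to whether

$$\Delta=\frac{2\ell_\parallel-\ell_\perp}{\sqrt{\ell_\perp^2+\nu^2}}\tag{1}$$

is smaller or larger than one. The lengths $\ell_\parallel,\ell_\perp,\nu$ are given in Eqs. (9)–(11). The length $\nu$ describes the mixing of even and odd waves in a collision between valleys. It has no counterpart in a gas with $\delta$-interactions, and it shifts the boundary.

Spin chains for strongly repulsive continuum gases are well known [8], and dilute energy expansions for such gases are studied rigorously in Ref. [9]. The new step here is the exact reduction of a lattice problem with complex hopping, in which the valley "spin" is not a conserved label.

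## II. Flux ladder with periodic boundary conditions

### A. The model and single-particle spectrum

We set the leg hopping to $J=1$ and write $\theta=\pi\alpha\in(0,\pi/2)$, $\tau=J_\perp/2$ and $R=(1+\tau^2/\sin^2\theta)^{1/2}$. With $\sigma_1=-\sigma_2=1$,

$$H=\sum_{l,m}\Big[R\,n_{l,m}-\tfrac12\big(e^{i\theta\sigma_m}a^\dagger_{l+1,m}a_{l,m}+h.c.\big)+\tfrac U2n_{l,m}(n_{l,m}-1)\Big]-\tau\sum_l\big(a^\dagger_{l,1}a_{l,2}+h.c.\big).$$

We write $H=H_0+UW$. The constant $R$ puts the bottom of the band at zero. The Bloch Hamiltonian is

$$h(k)=\bar\varepsilon(k)-\sin\theta\sin k\,\sigma_z-\tau\sigma_x,\qquad \bar\varepsilon(k)=R-\cos\theta\cos k .$$

Throughout, $0<\tau<\sin\theta\tan\theta$. Then $\det h(k)=(\cos k-\cos q)^2$, where $\cos q=R\cos\theta$ and $0<q<\pi/2$.

The lower band $\varepsilon(k)$ has the eigenvector $u(k)=(\cos\frac{\beta_k}2,\sin\frac{\beta_k}2)$, with $\cot\beta_k=\sin\theta\sin k/\tau$. We put $u_\pm=u(\pm q)$ and $\beta=\beta_q$, so that

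$$\sin\beta=\frac{\tau}{R\sin^2\theta},\qquad \sin q=R\sin\theta\cos\beta .$$

Near the minima,

$$\varepsilon(\pm q+p)=\mu p^2(1\pm\eta p)+O(p^4),\qquad \mu=\tfrac12R\cos^2\beta,\qquad \eta=\sin^2\beta\cot q .\tag{2}$$

The interaction overlaps of Ref. [2] are $K_1=1-\frac12\sin^2\beta$ and $K_2=\frac12\sin^2\beta$. We denote by $N_\pm$ the numbers of particles with positive and negative quasimomentum.

### B. Long ladders

This subsection covers both boundary conditions. For the open ladder we put $\Lambda=L+1$. For the ring we put $\Lambda=L$ and take lengths with $e^{iqL}\to1$, of which there are infinitely many for every $q$. Constants $C$ may depend on $N$ and the hopping parameters, but not on $L$.

Since $u_\pm$ are linearly independent, every wave function has a unique expansion

$$\Phi(x)=\Lambda^{-N/2}\sum_{s\in\{\pm\}^N}e^{iq\,s\cdot x}F_s(x)\,u_{s_1}\otimes\dots\otimes u_{s_N}.$$

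We write $\Phi\to f$ if the envelope $F$, as a step function of $y=x/\Lambda$, converges to $f$ in $L^2([0,1]^N)$. Let $X_i,Y_i,Z_i$ be the Pauli matrices acting on $s_i$. In the limit, $N_+-N_-$ acts as $\sum_iZ_i$.

Conversely, a smooth envelope $F$ defines the lattice function

$$\mathcal WF(x)=\sum_se^{iq\,s\cdot x}\Big[\bigotimes_iu_{s_i}(-i\partial/\partial x_i)\Big]F_s(x),$$

where $u_\pm(p)$ is the cubic Taylor polynomial of $u(\pm q+p)$. For $F(x)=f(x/\Lambda)$ we write $\mathcal Wf$. Expanding $hu=\varepsilon u$ gives

$$H_0\mathcal Wf=\mathcal W\Big[-\frac{\mu}{\Lambda^2}\nabla^2f+\frac{i\mu\eta}{\Lambda^3}\sum_iZ_i\partial_i^3f\Big]+O(\Lambda^{-4}).\tag{3}$$

If $F$ is affine, then $H_0\mathcal WF=0$ exactly.

With $g_0=(K_1+2K_2)/2$ and $g_1=(K_1-2K_2)/2$, define

$$Q_c(f)=\mu\int|\nabla f|^2+c\sum_{i<j}\int\delta(y_i-y_j)\,\langle f,(g_0+g_1Z_iZ_j)f\rangle .\tag{4}$$

Here $f$ is Bose symmetric and obeys the boundary condition of the ladder. For $c=\infty$ we require $f=0$ on the planes $y_i=y_j$. This is the two-component gas of Ref. [4].

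**Lemma 1.** *Let $U\Lambda\to c\in[0,\infty]$. The $n$-th eigenvalue of $\Lambda^2H$ tends to that of $Q_c$. Along subsequences, orthonormal eigenvectors converge to orthonormal eigenvectors of $Q_c$. For the open ladder with $c=\infty$ they also satisfy, for every $\gamma>0$,*

$$\sum_x|\Phi(x)|\,e^{-\gamma d(x)}=o(\Lambda^{N/2-1}),\tag{5}$$

*where $d(x)$ is the smallest distance between two particles or between a particle and a wall.*

*Proof.* Let $u^\pm$ be the basis dual to $u_\pm$. The overlap $\langle u^\pm,u(k)\rangle$ vanishes at $k=\mp q$, and the upper band is gapped. Hence

$$|e^{i(k\mp q)}-1|^2\,|u^\pm\rangle\langle u^\pm|\le Ch(k).$$

We apply this in each coordinate, extending $\Phi$ by zero for the open ladder. If $\Lambda^2\langle H\rangle$ is bounded, the interpolated envelope is then bounded in $H^1$. So a subsequence converges to some $f\in H^1$ obeying the boundary condition.

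By the Cauchy–Schwarz inequality along lattice lines, the values of $F$ on two parallel planes a distance $r$ apart differ by at most $C\sqrt{r/\Lambda}$ in root mean square. Averaging over thin slabs shows that the restriction of $F$ to $x_i=x_j$ converges to the trace of $f$. When that trace vanishes, summing the same bound over $r$ gives Eq. (5).

Cross terms carrying $e^{\pm2iqx_i}$ or $e^{\pm4iqx_i}$ vanish in the limit by the Riemann–Lebesgue lemma. Thus inner products converge. Likewise $\Lambda\langle W\rangle$ tends to the contact integral of

$$K_1(|f_{++}|^2+|f_{--}|^2)+K_2|f_{+-}+f_{-+}|^2 ,$$

summed over pairs. Since $f_{+-}=f_{-+}$ at contact, this is the contact term of Eq. (4).

For each $p$, the Fourier transform $\Lambda^{-N/2}\hat\Phi(qs+p/\Lambda)$ tends to $\hat f_s(p)\bigotimes_iu_{s_i}$. The bound $h\ge\varepsilon$ and Fatou's lemma then give $\liminf\Lambda^2\langle H\rangle\ge Q_c(f)$.

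For the upper bound, take a smooth $f$ supported away from the walls and, if $c=\infty$, away from the contact planes. On the ring, multiply $f_s$ by the linear phase, tending to one, that makes $\mathcal Wf$ periodic. By Eq. (3), the state $\Lambda^{-N/2}\mathcal Wf$ has $\Lambda^2\langle H\rangle\to Q_c(f)$. The min–max principle completes the proof. ∎

### C. Many-body ground state

**Theorem 1.** *Let $N$ be even and $U\Lambda\to c\in(0,\infty)$, with either boundary condition.*

*(i) If $\sin^2\beta<2/3$, the ground state is unique for large $L$, and the probability that $N_+=N_-=N/2$ tends to one. The limiting one-particle density matrix consists of two identical blocks.*

*(ii) If $\sin^2\beta>2/3$, the two lowest states span in the limit the lowest states with $N_+=N$ and $N_-=N$.*

*Proof.* By Lemma 1 it suffices to study $Q_c$. At fixed $N_\pm$ this is a scalar Schrödinger form, whose ground state is unique and positive, also on the contact planes.

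In case (ii), $g_1<0$. Then $g_0+g_1Z_iZ_j\ge K_1$, with equality only for equal valleys. Every mixed sector therefore lies strictly above the two polarized ones.

In case (i), $g_1>0$. We rotate the quantization axis, as is done for spin chains in Ref. [10]. At contact the spins $i,j$ form a triplet, so

$$g_0+g_1Z_iZ_j=g_0+g_1-g_1X_iX_j-g_1Y_iY_j .$$

Choose the basis $|0\rangle,|1\rangle$ in which $X=\mathrm{diag}(1,-1)$ and $Y$ exchanges the two vectors with coefficient $+1$. In this basis, taking the modulus of every component cannot increase $Q_c$. The parity $P=\prod_iX_i$ is conserved. Consider the sector $P=1$, spanned by strings $a$ with an even number of ones.

Let $\varphi\ge0$ be a minimizer in this sector. Its components obey

$$-\mu\nabla^2\varphi_a+c\sum_{i<j}V_a^{ij}\,\delta(y_i-y_j)\varphi_a=E\varphi_a+cg_1\sum_{i<j}\delta(y_i-y_j)\varphi_{a^{ij}},$$

where $V_a^{ij}$ are constants, $E>0$, and $a^{ij}$ is $a$ with bits $i,j$ flipped. In each region of fixed particle order, $\varphi_a$ is superharmonic, hence positive or zero.

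If $\varphi_a$ has zero trace on a face $y_i=y_j$, it is superharmonic across that face. By the strong minimum principle it then vanishes on both sides. So $\varphi_a\equiv0$ as soon as it vanishes in one region. In that case its equation forces $\varphi_{a^{ij}}$ to have zero trace on $y_i=y_j$, so $\varphi_{a^{ij}}\equiv0$ too. Pair flips connect all even strings, so every component of $\varphi$ is positive.

For a real minimizer $f$, both $|f|+f$ and $|f|-f$ are nonnegative minimizers or zero. Hence $f$ has a fixed sign, and the minimizer with $P=1$ is unique.

The spin vector

$$\int_0^{2\pi}e^{-i\xi\sum_iZ_i}|0\dots0\rangle\,d\xi=\int_0^{2\pi}\big(\cos\xi\,|0\rangle+\sin\xi\,|1\rangle\big)^{\otimes N}d\xi$$

has $\sum_iZ_i=0$ and, for even $N$, a positive amplitude on every even string. The minimizer overlaps with it, and by uniqueness has $\sum_iZ_i=0$.

An eigenvector $f$ with $\sum_iZ_i\neq0$ gives an even eigenvector $f+Pf$ of the same energy, orthogonal to the minimizer. Its energy is therefore strictly higher. Finally, the ground state of the sector $\sum_iZ_i=0$ is unique and positive in the valley basis, so it is even under the valley exchange $P$. It is thus the unique ground state, and its two valley blocks coincide. ∎

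A related statement for a two-component Bose–Hubbard model is proved in Ref. [11], but it requires an attractive coupling of the total density.

### D. Depletion of the fragmented condensate

Consider the limit state of case (i) on the ring. Let $N_d$ be the mean number of particles outside the two Bloch states at the minima, and let $\lambda=cN$. In terms of the macroscopic interaction constant $g=NU/L$ of Ref. [2], $\lambda=\lim gL^2$. We show that

$$N_d\le C(\lambda)\sqrt N,\tag{6}$$

with $C(\lambda)$ independent of $N$. For every fixed $\lambda$, the density matrix therefore has two equal eigenvalues $N/2-O(\sqrt N)$.

Put $T=\int|\partial_1f|^2$, so that $N_d\le NT/4\pi^2$. The undepleted state gives $Q_c(f)\le cg_0N^2/2$, and hence $\mu T\le\lambda/2$. Let $\phi(r)^2$ be the integral of $\langle f,(g_0+g_1Z_1Z_2)f\rangle$ over the plane $y_1-y_2=r$. Then $\|\phi\|_2\le1$ and $\|\phi'\|_2^2\le T$. For $v(r)=n(1-n|r|)_+$ with $n\ge2$, it follows that

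$$\phi(0)^2\ge\int v\phi^2-2(1+\sqrt T)\sqrt{T/n}.$$

Since $v$ is positive definite and $g_1>0$, Onsager's inequality gives

$$\sum_{i<j}v(y_i-y_j)(g_0+g_1Z_iZ_j)\ge\tfrac12g_0N^2-\tfrac12Nn .$$

Comparison with the upper bound yields $\mu T\le\lambda\big[n/2N+(1+\sqrt T)\sqrt{T/n}\,\big]$. Taking $n=2\sqrt N$ proves Eq. (6). This bound is weaker than the $N$-independent Bogoliubov estimate, but it includes all modes and does not assume condensation.

## III. Dirichlet boundary condition

### A. Zero-energy scattering

We now fix $U\in(0,\infty]$. Order the particles, $x_1\le\dots\le x_N$, and define the gaps

$$d_0=x_1,\qquad d_j=x_{j+1}-x_j,\qquad d_N=\Lambda-x_N .$$

Face $j$ is the set $d_j=0$. It is a wall for $j=0,N$ and a collision otherwise. We first solve the zero-energy problem with only one face present.

To state the result, put $t=1-\cos p$ and $D=1-\cos^2\theta\cos p$, and define

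$$\Gamma(p)^{-1}=2R\begin{pmatrix}D\Big(1-\dfrac{\sin^2\beta\,\sin^4\theta}{\sin^4\theta+t^2\cos^2\theta}\Big)&-(D-t)\cos\beta\\[2mm]-(D-t)\cos\beta&D\end{pmatrix},\tag{7}$$

$$\Gamma=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\Big[\Gamma(p)-\frac{ww^T}{4\mu t}\Big],\qquad w=\frac1{\sqrt2}\begin{pmatrix}1\\ \cos\beta\end{pmatrix}.\tag{8}$$

The integrand is a rational function of $\cos p$ without real poles. The relevant lengths are

$$\ell_\parallel=4\mu\min_{w\cdot\zeta=1}\zeta^T(U^{-1}+\Gamma)\zeta=\frac{4\mu}{w^T(U^{-1}+\Gamma)^{-1}w},\tag{9}$$

$$\ell_\perp=\cot^2\beta\left[\frac{2R}{U}+\frac{\sqrt{1+\cos^2\theta\sin^2\beta}}{\sin\theta}\right],\tag{10}$$

$$\nu=(1+\cos^2\beta)\cot q,\qquad \kappa=\tfrac12\sin\beta\cot q .\tag{11}$$

The last expression in Eq. (9) is understood by continuity if the matrix is singular.

**Lemma 2.** *For each face $j$ and each $\chi\in(\mathbb C^2)^{\otimes N}$, the problem with only that face has a zero-energy solution, symmetric in the colliding pair, of the form*

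$$S_j=\mathcal W[(d_j+A_j)\chi]+\mathcal R_j,\qquad |\mathcal R_j|\le Ce^{-\gamma d_j}\quad(d_j\ge0),$$

*with $\gamma>0$. At the walls, $\mathcal R_j=0$ and*

$$A_0=\kappa(-Y_1+i\sin\beta\,Z_1),\qquad A_N=\kappa\big(e^{-iq\Lambda Z_N}Y_Ne^{iq\Lambda Z_N}-i\sin\beta\,Z_N\big).$$

*At a collision, $A_j$ acts on the spins $j,j+1$. It equals $\ell_\parallel$ on $|{++}\rangle$ and $|{--}\rangle$, and in the basis $|{-+}\rangle,|{+-}\rangle$ it is*

$$\frac12\begin{pmatrix}\ell_\perp+i\eta&\ell_\perp+i\nu\\ \ell_\perp-i\nu&\ell_\perp-i\eta\end{pmatrix}.\tag{12}$$

*Proof.* The particles not involved are plane waves and can be omitted.

*Walls.* Differentiating $u(k)$ gives $u'(\pm q)=\mp\kappa(u_\mp-\sin\beta\,u_\pm)$. The condition at $x_1=0$ reads $\sum_s(A_0\chi)_su_s=i\sum_s\chi_su'(sq)$, which yields $A_0$. At the other wall the slope changes sign and the Bloch phases $e^{\pm iq\Lambda}$ appear, which yields $A_N$.

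*Collisions.* Write the pair function as $e^{iK(x_1+x_2)/2}\varphi(d)$, with $d=x_2-x_1$ and $K\in\{0,\pm2q\}$. Put $k_{1,2}=K/2\mp p$ and $h_K(p)=h(k_1)\otimes1+1\otimes h(k_2)$. Let $\Pi$ extract the components along $(|11\rangle\pm|22\rangle)/\sqrt2$, where $1,2$ label the legs. We must solve

$$h_K\varphi+\delta_{d,0}\,\Pi^\dagger\zeta=0,\qquad \Pi\varphi(0)=\zeta/U .$$

Define $G(d)=\int\frac{dp}{2\pi}e^{ipd}h_K(p)^{-1}\Pi^\dagger$ as the mean of two contours, one just above and one just below the real axis. Then $h_KG=\delta_{d,0}\Pi^\dagger$, and $G$ is exchange symmetric. For $d>0$, $G$ equals $i/2$ times the sum of the real residues, plus $O(e^{-\gamma d})$.

Eliminating $|12\rangle$ and $|21\rangle$ gives

$$\big(\Pi h_K^{-1}\Pi^\dagger\big)^{-1}=\begin{pmatrix}\Sigma-\dfrac{4\tau^2\Sigma}{\Sigma^2-b_-^2}&-b_+\\-b_+&\Sigma\end{pmatrix},\tag{13}$$

where $\Sigma=\bar\varepsilon(k_1)+\bar\varepsilon(k_2)$ and $b_\pm=\sin\theta(\sin k_2\pm\sin k_1)$. Let $v(p)=u(k_1)\otimes u(k_2)$.

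For $K=2q$, Eq. (13) becomes Eq. (7). The only real pole is at $p=0$, where $\varepsilon(k_1)+\varepsilon(k_2)=2\mu p^2+O(p^4)$ and $\Pi v=w+O(p^2)$. The contour mean of $1/t$ is zero, so $\Pi G(0)=\Gamma$. The residue gives

$$G(d)=-\frac{d\,v(0)-iv'(0)}{4\mu}\,w^T+O(e^{-\gamma d}).$$

Hence $\varphi=\ell v(0)-G\zeta$ has the required form and solves the equation if $w\cdot\zeta=4\mu$ and $(U^{-1}+\Gamma)\zeta=\ell w$. Up to a rescaling of $\zeta$, these are the Lagrange conditions for Eq. (9). The minimum exists because the integrand of Eq. (8) is positive on $w^\perp$. The case $K=-2q$ follows by complex conjugation and exchange of the legs.

For $K=0$, Eq. (13) is diagonal and only its first channel is needed. The integral in that channel is

$$\Gamma_0=\int\frac{dp}{2\pi}\,\frac{1}{2\bar\varepsilon(p)}\Big[1+\frac{\tau^2}{(\cos p-\cos q)^2}\Big]=\frac{1+\cos^2\theta\sin^2\beta}{2\sqrt{R^2-\cos^2\theta}} .$$

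We used partial fractions and the vanishing of the contour means of $(\cos p-\cos q)^{-1}$ and $(\cos p-\cos q)^{-2}$. Since $R^2-\cos^2\theta=R^2\sin^2\theta\,(1+\cos^2\theta\sin^2\beta)$, Eq. (10) says that $\ell_\perp=4\mu(U^{-1}+\Gamma_0)/\sin^2\beta$.

The contact amplitude of $v(p)$ is $\sin\beta_p/\sqrt2$. At $p=q$ it has the value $w_0=\sin\beta/\sqrt2$ and the logarithmic derivative $\omega=-\cos^2\beta\cot q$. Consider three functions:

- $\varphi_0=e^{ipd}v(p)+e^{-ipd}v(-p)$ at $p=q$;
- $\varphi_1$, obtained by applying $-i\partial_p$ to the same expression at $p=q$;
- $\varphi_2=-4\mu G/w_0$, with $G$ taken in the first channel.

For large $d$ each has the form $\mathcal W[A+Bd]$. Using Eq. (2) for the residues, we find in the basis $|{-+}\rangle,|{+-}\rangle$:

| | $A$ | $B$ | contact amplitude | source $\zeta$ |
|---|---|---|---|---|
| $\varphi_0$ | $(1,1)$ | $0$ | $2w_0$ | $0$ |
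| $\varphi_1$ | $0$ | $(1,-1)$ | $-2i\omega w_0$ | $0$ |
| $\varphi_2$ | $i(\eta-\omega)(1,-1)$ | $(1,1)$ | $-4\mu\Gamma_0/w_0$ | $4\mu/w_0$ |

The contact condition holds for $\varphi_1+i\omega\varphi_0$ and for $\varphi_2+\ell_\perp\varphi_0$. Since $\eta-2\omega=\nu$, these two solutions give Eq. (12). ∎

### B. Many-body spectrum

The Hermitian part of $\sum_{j=0}^NA_j$ is

$$\begin{aligned}M=\sum_{j=1}^{N-1}\Big[&\frac{\ell_\parallel}2(1+Z_jZ_{j+1})+\frac{\ell_\perp}4(1-Z_jZ_{j+1}+X_jX_{j+1}+Y_jY_{j+1})\\&+\frac\nu4(Y_jX_{j+1}-X_jY_{j+1})\Big]-\kappa Y_1+\kappa\,e^{-iq\Lambda Z_N}Y_Ne^{iq\Lambda Z_N}.\end{aligned}\tag{14}$$

Let $\Theta(y)\propto\det[\sin\pi ny_i]_{n,i=1}^N$ on the simplex $0\le y_1\le\dots\le y_N\le1$, normalized so that $N!\int\Theta^2=1$. It obeys $-\mu\nabla^2\Theta=e_0\Theta$, with $e_0=\mu\pi^2N(N+1)(2N+1)/6$.

**Theorem 2.** *For any $N\ge1$ and any fixed $U\in(0,\infty]$, the $2^N$ lowest levels of the open ladder are*

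$$E_a=\frac{e_0}{\Lambda^2}\Big(1-\frac{2m_a}{\Lambda}\Big)+o(\Lambda^{-3}),\tag{15}$$

*where $m_a$ are the eigenvalues of $M$. Along subsequences, the eigenvectors converge to the symmetric extensions of $\Theta\chi_a$, where $\chi_a$ are corresponding eigenvectors of the limit of $M$.*

*Proof.* The lowest eigenvalue of $Q_\infty$ is $e_0$, with multiplicity $2^N$. By Lemma 1 we may pass to a subsequence on which $e^{iq\Lambda}$ converges and $\Phi_a\to\Theta\chi_a$ for some orthonormal basis $\chi_a$. We shall test the eigenvalue equation against an accurate trial state.

*The trial state.* Put $r_j=d_j/\Lambda$ and introduce the vector fields

$$\mathcal D_j=\sum_{i>j}\partial_i-\sum_iy_i\partial_i,\qquad j=0,\dots,N .$$

They satisfy $\mathcal D_jr_i=\delta_{ij}-r_i$, so $\mathcal D_j$ displaces face $j$ and is tangent to all other faces. Write $\Theta=r_j\Theta_j$, where $\Theta_j$ is smooth and vanishes on the other faces. Then

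$$\mathcal D_i\Theta=\delta_{ij}\Theta_j+O(r_j),\qquad(-\mu\nabla^2-e_0)\mathcal D_j\Theta=-2e_0\Theta .\tag{16}$$

The second identity follows from $[\nabla^2,y\cdot\nabla]=2\nabla^2$. On ordered configurations define

$$\Psi_\chi=\mathcal W\Big[\Theta\chi+\frac1\Lambda\sum_j(\mathcal D_j\Theta)A_j\chi\Big]+\frac1\Lambda\sum_j\Theta_j\mathcal R_j .$$

Where $d_j$ is bounded, Eq. (16) and Lemma 2 give

$$\Psi_\chi=\Lambda^{-1}\Theta_j(y)S_j+O(\Lambda^{-2}).\tag{17}$$

Where two gaps are bounded, every $\Theta_i$ is $O(\Lambda^{-1})$, so $\Psi_\chi=O(\Lambda^{-2})$.

It follows that the wall condition, the Bose symmetry at coinciding coordinates and, for $U=\infty$, the hard-core condition all hold up to $O(\Lambda^{-2})$. We impose them exactly by projection at points with $d(x)=0$. We then extend $\Psi_\chi$ to all configurations by symmetry.

*The residual.* We claim that, on ordered configurations,

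$$\Big(H-\frac{e_0}{\Lambda^2}\Big)\Psi_\chi=\frac1{\Lambda^3}\mathcal W\Big[-2e_0\Theta\sum_jA_j\chi+i\mu\eta\sum_i(\partial_i^3\Theta)Z_i\chi\Big]+O\big(\Lambda^{-4}+\Lambda^{-2}e^{-\gamma d(x)}\big).\tag{18}$$

There are three cases.

1. If $d(x)\ge2$, then $H$ acts as $H_0$. Equations (3) and (16) give the displayed term. At such points $H_0\mathcal R_j=0$, and $\Theta_j$ changes by $O(\Lambda^{-1})$ per site. So each remainder contributes $O(\Lambda^{-2}e^{-\gamma d_j})$.
2. If one gap is at most $1$ and all others are at least $3$, Eq. (17) holds at $x$ and its neighbours. We may freeze $\Theta_j$ at $x$ at a cost $O(\Lambda^{-2})$. Since $HS_j=0$ there, the residual is $O(\Lambda^{-2})$.
3. Otherwise two gaps are at most $2$. Then $\Psi_\chi$ is itself $O(\Lambda^{-2})$ at $x$ and its neighbours.

*The eigenvalues.* Take the inner product of Eq. (18) with $\Lambda^{3-N/2}\Phi_a$. The error terms vanish in the limit, the last one by Eq. (5). Therefore

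$$\Lambda^3\Big(E_a-\frac{e_0}{\Lambda^2}\Big)\big(\langle\chi_a,\chi\rangle+o(1)\big)\to\langle\chi_a,\mathcal T\chi\rangle,\qquad \mathcal T=-2e_0\sum_jA_j+i\sum_i\rho_iZ_i ,$$

with real numbers $\rho_i$. Taking $\chi=\chi_a$ shows that $\Lambda^3(E_a-e_0/\Lambda^2)$ has a real limit. Taking $\chi=\chi_b$ with $b\ne a$ then shows that $\mathcal T$ is diagonal in the basis $\chi_a$.

Thus $\mathcal T$ is Hermitian and equals its Hermitian part, $-2e_0M$. Every sequence of lengths has such a subsequence, so Eq. (15) follows. ∎

### C. Balanced and biased ground states

A site-dependent rotation about $Z$ removes the Dzyaloshinskii–Moriya term from Eq. (14). The ground state then minimizes

$$\mathcal K=\sum_{j=1}^{N-1}\mathcal K_j+\text{(two transverse end fields)},\qquad \mathcal K_j=\Delta(1-Z_jZ_{j+1})-X_jX_{j+1}-Y_jY_{j+1},$$

with $\Delta$ given by Eq. (1). The two fields have equal strength, independent of $N$.

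**Theorem 3.** *Fix $U\in(0,\infty]$, and let first $L\to\infty$ and then $N\to\infty$. In the ground state,*

$$\frac{\langle(N_+-N_-)^2\rangle}{N^2}\to\begin{cases}0,&\Delta<1,\\ 1,&\Delta>1.\end{cases}$$

*Moreover:*

*(a) $\Delta<1$ whenever $U\ge2R\tan q$ or $\sin^2\beta\le2-\sqrt2$. In particular, hard-core bosons are never biased.*

*(b) If $\sin^2\beta>2/3$, there is a unique $U_c\in(0,2R\tan q)$ such that $\Delta>1$ for $U<U_c$ and $\Delta<1$ for $U>U_c$.*

*(c) If $2-\sqrt2<\sin^2\beta<2/3$ and $\alpha$ is close enough to $1/2$, the state is balanced, then biased, then balanced again as $U$ grows.*

*Proof.* For $\Delta<1$ we use the result of Yang and Yang [12]: the lowest energy per site of the XXZ chain at given magnetization tends to a continuous, even, convex function whose only minimum is at zero magnetization. Sectors with $|\sum_jZ_j|>\epsilon N$ therefore cost an energy of order $N$. The end fields are of order one, so the probability of these sectors tends to zero.

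For $\Delta>1$ we have $\mathcal K_j\ge2(\Delta-1)\pi_j$, where $\pi_j=(1-Z_jZ_{j+1})/2$. Let $\mathcal E_n$ be the lowest energy of $n$ spins with one end field. It is nondecreasing and at most zero, so it has a limit $\mathcal E_\infty$.

In the corresponding ground state, some bond has $\langle\pi_j\rangle\le C/n$. Discard the spins beyond $j+1$ and measure $Z_{j+1}$. One of the outcomes has energy at most $\mathcal E_n+C/n$. A rotation by $\pi$ about the field axis, if needed, makes its last spin point up. Joining two such pieces by up spins shows that $\min\mathcal K\le2\mathcal E_\infty+o(1)$.

On the other hand, $\mathcal K\ge2\mathcal E_n+\sum_{j=n}^{N-n}\mathcal K_j$. Hence

$$\limsup_{N\to\infty}\sum_{j=n}^{N-n}\langle\pi_j\rangle\le\frac{\mathcal E_\infty-\mathcal E_n}{\Delta-1}.$$

For large $n$, all but $2n$ spins are thus parallel with probability close to one. This proves the first assertion.

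For the rest, note that $\Delta>1$ is equivalent to $\ell_\parallel>\ell_*$, where $\ell_*=\frac12\big(\ell_\perp+\sqrt{\ell_\perp^2+\nu^2}\big)$.

(a) The fraction in Eq. (7) is at most $\sin^2\beta$, so

$$\xi^T\Gamma(p)^{-1}\xi\ge R\,t\,(\xi_1\cos\beta+\xi_2)^2+R(2D-t)(\xi_1\cos\beta-\xi_2)^2.\tag{19}$$

Here $2D-t>0$. Take $\zeta_0=(1,1/\cos\beta)/\sqrt2$, which satisfies $w\cdot\zeta_0=1$. Then $\Gamma(p)^{-1}\ge4\mu t\,\zeta_0\zeta_0^T$, and therefore $\zeta_0^T\Gamma(p)\zeta_0\le1/(4\mu t)$. Equations (8) and (9) give

$$\ell_\parallel\le R(1+\cos^2\beta)/U .$$

Comparison with $\ell_*>\nu/2$ and with $\ell_*>2R\cot^2\beta/U$ gives the two conditions.

(b) As a function of $1/U$, the length $\ell_\parallel$ is concave, with slope at least $4\mu/|w|^2=4\mu/K_1$. The length $\ell_*$ is convex, with slope at most $4\mu/(2K_2)$. By (a), $\ell_\parallel-\ell_*$ is negative for $U\ge2R\tan q$. If $K_1<2K_2$, it increases strictly and without bound in $1/U$, which proves (b). In all cases, concavity shows that the biased values of $U$ form an interval, possibly empty.

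(c) Let $\theta\to\pi/2$ at fixed $\beta$ and finite $U$. Then $\nu\to0$, and Eq. (19) becomes an equality. The integrand of Eq. (8) stays bounded below and tends to $w_-w_-^T/[4\mu(2-t)]$, where $w_-=(1,-\cos\beta)/\sqrt2$. This limit is not integrable.

By Fatou's lemma, $\Gamma\ge-o(1)$, and the minimizer in Eq. (9) must become orthogonal to $w_-$. It therefore tends to $\zeta_0$, and

$$\ell_\parallel\to R(1+\cos^2\beta)/U,\qquad \ell_*\to\cot^2\beta\,(2R/U+1).$$

For $\sin^2\beta>2-\sqrt2$ and a small fixed $U$, the first limit exceeds the second. So $\Delta>1$ at that $U$ when $\theta$ is near $\pi/2$. At any fixed $\theta$, however, $\Delta\to4K_2/K_1-1<1$ as $U\to0$, and (a) applies at large $U$. ∎

Part (c) shows that the constant $2-\sqrt2$ in (a) is optimal. Part (a) agrees with the numerical finding that hard-core bosons display Meissner and vortex states [5,13].

The length $\nu$ always enlarges the balanced region, and its effect need not be small. As the two minima merge, $q\to0$, the band approaches $\mu(k^2-q^2)^2/4q^2$. To leading order, $\ell_\parallel\simeq8\mu/U-1/(2q)$, $\ell_\perp\simeq4\mu/U$ and $\nu\simeq1/q$. Equation (1) then gives $U_c\simeq16\mu q/3$. Comparing $\ell_\parallel$ with $\ell_\perp$ alone would give $8\mu q$, which is too large by a factor $3/2$.

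### D. Overlap coefficients

For $N=1$, Theorem 2 gives the splitting of the two lowest standing waves:

$$\Delta E=\frac{4\pi^2\mu\sin\beta\cot q\,|\sin q\Lambda|}{\Lambda^3}+o(\Lambda^{-3}).\tag{20}$$

For $\alpha=1/3$, $J_\perp=0.5$ and $L=12$, the leading term is $0.0011$, the value reported in Ref. [2].

Let $C_m$ be the overlap of the ground state with the Fock state that has $N/2+m$ particles in the lower standing wave and $N/2-m$ in the upper one. Reference [2] asks for $C_m$ as a function of $\Delta E$. The interaction competes with $\Delta E$ when $U\propto\Lambda^{-2}$. We therefore let $U\Lambda^2$ and $|\sin q\Lambda|$ tend to positive limits, with $N$ even and $g_1>0$.

The trace bound in the proof of Lemma 1 gives $W\le C\Lambda(H_0+\Lambda^{-2})$. The lowest $N+1$ levels of $H_0$ are separated from the rest by a gap of order $\Lambda^{-2}$. Second-order corrections are thus $O(\Lambda^{-4})$, and we may project on these levels.

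By Theorem 2, the two orbitals converge to $\sqrt2\sin\pi y$ times the eigenvectors of a transverse Pauli matrix, which we rotate to $X$. Using $\int_0^14\sin^4\pi y\,dy=3/2$, we obtain the Lipkin–Meshkov–Glick Hamiltonian [14] for spin $S=N/2$:

$$H_{\rm eff}=\text{const}+\frac{3g_1U}{\Lambda}\big(S_z^2-\varrho S_x\big)+o(\Lambda^{-3}),\qquad \varrho=\frac{\Lambda\,\Delta E}{3g_1U},\qquad m=S_x .$$

In the $S_z$ basis this matrix is tridiagonal with negative off-diagonal entries. Its ground state is therefore unique and even under $S_z\to-S_z$, which means that $C_m=0$ for odd $S-m$.

Put $a_m=\sqrt{(S-m)(S+m+1)}$. With a suitable choice of phases, the remaining coefficients converge to the lowest eigenvector of

$$\Big[\frac{S(S+1)-m^2}{2}-\varrho m\Big]C_m-\frac{a_ma_{m+1}C_{m+2}+a_{m-2}a_{m-1}C_{m-2}}4=\epsilon\,C_m .\tag{21}$$

For $N=4$ the solution is

$$\frac{C_{\pm2}}{C_0}=\frac{\sqrt{3/2}}{1\mp2\varrho-\epsilon},\qquad(3-\epsilon)\big[(1-\epsilon)^2-4\varrho^2\big]=3(1-\epsilon),$$

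where $\epsilon$ is the lowest root. As $\varrho\to0$, the weights $|C_2|^2,|C_0|^2,|C_{-2}|^2$ tend to $3/8,\,1/4,\,3/8$. So the two unfragmented components seen in Ref. [2] survive when the splitting disappears. The limiting state is a Fock state of the two valleys, but not of the two standing waves.

## IV. Conclusion

We have determined how bosons in a long flux ladder share the two band minima. For $U\propto1/L$, the division into $N/2$ and $N/2$ is exact for $\sin^2\beta<2/3$, for every even $N$ and every value of $UL$. On the ring, this state is a fragmented condensate for large $N$ at fixed $NUL$. For $U\propto1/L^2$, the overlaps in the open ladder are given by Eq. (21).

For fixed $U$ the particles fermionize, and the valley degrees of freedom form the spin chain (14). Its anisotropy (1) gives the exact boundary of the biased state. Repulsion above $2R\tan q$ always restores the balance. Near half a flux quantum, intermediate repulsion produces a biased state below the mean-field threshold.

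All these results take $L\to\infty$ before $N\to\infty$. We expect $\Delta=1$ to be also the low-density limit of the boundary in the thermodynamic limit, but we have not proved that the two limits can be exchanged. The flux $\alpha=1/2$, where umklapp scattering changes the valley populations, is not covered.
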